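\documentclass[a4paper]{article}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{On locally distance sets attaining the Fisher type bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\textbf{Abstract}
\end{center}

A finite set on a sphere is a locally $k$-distance set when each of its points has at most $k$ distances to the remaining points. These distances may vary from point to point.

Nozaki and Shinohara showed that the locally $k$-distance sets attaining the Fisher type upper bound are precisely the tight weighted spherical $2k$-designs, and that they are $k$-distance sets. They also obtained the antipodal analogue. We give a short self-contained proof of these results which uses no harmonic analysis. In the first part, Lagrange interpolation and one differentiation show that all points have the same distances. In the second part, we obtain the design property by averaging one identity over the orthogonal group, and we prove the converse.

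\section{Introduction}
Let $S^{d-1}$ be the unit sphere of $\mathbb{R}^d$, with the standard inner product $(\, ,\,)$. Throughout, $d\geq 2$ and $k\geq 1$. A finite set $X\subset S^{d-1}$ is a {\it $k$-distance set} if the distance between distinct points of $X$ takes exactly $k$ values. It is a {\it locally $k$-distance set} if, for each fixed $x\in X$, the distance from $x$ to the other points of $X$ takes at most $k$ values. It is {\it antipodal} if $X=-X$. Put
$$
N_d(k)=\binom{d+k-1}{k}+\binom{d+k-2}{k-1},\qquad N'_d(k)=2\binom{d+k-2}{k-1}.
$$
The bounds of Delsarte, Goethals and Seidel for distance sets need only the local hypothesis.

\begin{thm}[Fisher type inequality \cite{DGS,NS}]\label{fisher}
$(\mathrm{i})$ A locally $k$-distance set on $S^{d-1}$ has at most $N_d(k)$ points.\\
$(\mathrm{ii})$ An antipodal locally $k$-distance set on $S^{d-1}$ has at most $N'_d(k)$ points.
\end{thm}

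Among $k$-distance sets, equality characterizes tight spherical designs \cite{DGS}. Designs are defined in Section \ref{design}. Nozaki and Shinohara extended this characterization as follows.

\begin{thm}[{\cite[Theorem 1.2]{NS}}]\label{main}
Let $X$ be a finite subset of $S^{d-1}$.\\
$(\mathrm{i})$ $X$ is a locally $k$-distance set with $N_d(k)$ points if and only if $(X,w)$ is a tight weighted spherical $2k$-design for some $w$.\\
$(\mathrm{ii})$ $X$ is an antipodal locally $k$-distance set with $N'_d(k)$ points if and only if $(X,w)$ is a tight weighted spherical $(2k-1)$-design for some $w$.\\
Whenever the conditions in $(\mathrm{i})$ or $(\mathrm{ii})$ hold, $X$ is a $k$-distance set and $w$ is the constant $1/|X|$.
\end{thm}

One part of this theorem makes no mention of designs.

\begin{thm}[{\cite[Theorem 1.3]{NS}}]\label{global}
$(\mathrm{i})$ Every locally $k$-distance set on $S^{d-1}$ with $N_d(k)$ points is a $k$-distance set.\\
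$(\mathrm{ii})$ Every antipodal locally $k$-distance set on $S^{d-1}$ with $N'_d(k)$ points is a $k$-distance set.
\end{thm}

The proof in \cite{NS} starts from Gegenbauer expansions and the addition formula, which give a weight function and identities between characteristic matrices. A design criterion is then derived from a norm identity and the positivity of the linearization coefficients of Gegenbauer polynomials. For the converse and for Theorem \ref{global}, two further results are quoted: tight weighted designs have constant weight \cite{Taylor,BB,Etsuko}, and tight designs are distance sets \cite{DGS}. We are not aware of a different proof in the literature.

We proceed in the opposite order, and need none of these tools. In Section \ref{local}, we prove Theorem \ref{global} directly. Each point of $X$ has a monic polynomial that annihilates its inner products. These polynomials interpolate to a symmetric kernel, whose degree drops when their common leading term is removed. The condition that a function of $\eta$ depends only on $(\xi,\eta)$ is a differential equation with coefficients linear in $\xi$. The spare degree therefore lets us extend this condition from $\xi\in X$ to all $\xi$, and symmetry then forces the polynomials to coincide. This is the new step.

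In Section \ref{design}, we deduce Theorem \ref{main}. Once there is a single polynomial, the design property takes a few lines.

The other ingredients have earlier sources. The interpolating polynomials are those of \cite{NS}, and their use for Theorem \ref{fisher} is the method of Koornwinder \cite{Koo}; see also \cite{Nozaki}. The averaging step reflects the description of designs by rotation invariant moments \cite{DGS}. The converse is a form of the usual reproducing kernel argument for minimal cubature formulas (cf.\ \cite{Taylor,BB}), together with M\"oller's antipodality theorem \cite{Moller}. The dimension count used for the latter also appears, for constant weights, in Cheng--Yu \cite[Section 3]{CY}. We include proofs of all of them.

\section{Locally distance sets and distance sets}\label{local}
This section contains the proofs of Theorems \ref{fisher} and \ref{global}. Let $P_l$ (resp.\ $\Hom_l$) be the space of functions on $S^{d-1}$ given by real polynomials of degree at most $l$ (resp.\ homogeneous of degree $l$). Since $(\xi,\xi)=1$ on the sphere, $\Hom_{l-2}\subset\Hom_l$. Hence $P_l=\Hom_l\oplus\Hom_{l-1}$, where one summand consists of even functions and the other of odd functions. A homogeneous polynomial is determined by its values on the sphere, so
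$$
N_d(k)=\dim P_k,\qquad N'_d(k)=2\dim \Hom_{k-1}.
$$

The whole argument rests on the next lemma.

\begin{lem}\label{key}
Let $d\geq 3$ and $m\geq 1$, and suppose that no nonzero element of $P_m$ vanishes on $X\subset S^{d-1}$. Let $K(\xi,\eta)$ be a symmetric function on $S^{d-1}\times S^{d-1}$, given by a polynomial of degree less than $m$ in $\eta$. If for each $x\in X$ there is a polynomial $q_x$ in one variable with $K(x,\eta)=q_x((x,\eta))$, then all the $q_x$ are equal.
\end{lem}

\begin{proof}
Fix $\eta\in S^{d-1}$ and vectors $u,v\perp\eta$. Write $\partial_u$ for the derivative along the sphere in the second variable, in the direction $u$. By symmetry, $K$ is also given by a polynomial of degree less than $m$ in $\xi$. Thus
$$
G(\xi):=(\xi,v)\,\partial_uK(\xi,\eta)-(\xi,u)\,\partial_vK(\xi,\eta)
$$
belongs to $P_m$. It vanishes at each $x\in X$, because $\partial_uK(x,\eta)=q_x'((x,\eta))\,(x,u)$, and likewise for $v$. Therefore $G=0$.

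Given $\xi\neq\pm\eta$, choose $v\perp\eta$ with $(\xi,v)\ne0$. Then $G(\xi)=0$ shows that $\partial_uK(\xi,\eta)=0$ for all $u$ orthogonal to $\xi$ and $\eta$. These $u$ are the tangent vectors of the $(d-2)$-sphere $\{\eta\in S^{d-1}\mid(\xi,\eta)=s\}$, where $|s|<1$. This sphere is connected since $d\geq3$, so $K(\xi,\cdot)$ is constant on it.

Now let $x,y\in X$ with $x\neq\pm y$. For every $\xi\in S^{d-1}$ with $(\xi,x)=(\xi,y)=s$, we obtain
$$
q_x(s)=K(\xi,x)=K(\xi,y)=q_y(s).
$$
Infinitely many $s$ occur, as we see by moving $\xi$ on a great circle from $(x+y)/\|x+y\|$ to a unit vector orthogonal to $x$ and $y$. Hence $q_x=q_y$. If $y=-x$, compare both with a third point of $X$, which exists because no nonzero linear form vanishes on $X$.
\end{proof}

We treat cases (i) and (ii) of the theorems together, with the following notation.
\begin{center}
\begin{tabular}{c|c|c|c|c}
 & $m$ & $V$ & $Y$ & $B(x)$\\
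\hline
(i) & $k$ & $P_m$ & $X$ & $\{(x,y)\mid y\in X,\ y\ne x\}$\\
(ii) & $k-1$ & $\Hom_m$ & one point of each pair $\pm x$ in $X$ & $\{(x,y)\mid y\in X,\ y\ne \pm x\}$
\end{tabular}
\end{center}
In both cases, $X$ is a locally $k$-distance set if and only if $|B(x)|\leq m$ for all $x\in Y$, and the bound of Theorem \ref{fisher} reads $|Y|\leq\dim V$.

\begin{proof}[Proof of Theorems \ref{fisher} and \ref{global}]
For $x\in Y$, put
$$
p_x(s):=s^{m-|B(x)|}\prod_{\alpha\in B(x)}(s-\alpha),\qquad
F_x(\xi):=\frac{p_x((x,\xi))}{p_x(1)}.
$$
The polynomial $p_x$ is monic of degree $m$. In case (ii) it has the parity of $m$, because $B(x)=-B(x)$. Thus $F_x\in V$, and $F_x(y)=\delta_{x,y}$ for $x,y\in Y$. The $F_x$ are therefore linearly independent, which proves Theorem \ref{fisher}.

Suppose now that $|Y|=\dim V$. Then the $F_x$ form a basis of $V$, and
\begin{equation}\label{lagrange}
f=\sum_{x\in Y}f(x)F_x\qquad(f\in V).
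\end{equation}
We claim that {\it $p_x$ does not depend on $x$}. This is trivial for $m=0$, so let $m\geq1$.

\medskip\noindent
$d\geq3$: Any $f\in P_m$ that vanishes on $X$ is zero. In case (i), this follows from (\ref{lagrange}). In case (ii), the components $f_1\in\Hom_m$ and $f_2\in\Hom_{m-1}$ of $f$ both vanish on $X=-X$, and we apply (\ref{lagrange}) to $f_1$ and to $\xi_1f_2,\ldots,\xi_df_2$.

Put $q_x(s):=p_x(s)-s^m$. Applying (\ref{lagrange}) to $f(\xi)=(\xi,\eta)^m$, we have
$$
K(\xi,\eta):=\sum_{x\in Y}F_x(\xi)\,q_x((x,\eta))
=\sum_{x\in Y}p_x(1)F_x(\xi)F_x(\eta)-(\xi,\eta)^m .
$$
The right hand side is symmetric. The defining sum has degree less than $m$ in $\eta$, and gives $K(x,\eta)=q_x((x,\eta))$ for $x\in Y$. In case (ii), parity gives the same equality at $-x$ with $q_{-x}:=q_x$. The claim follows from Lemma \ref{key}.

\medskip\noindent
$d=2$: Here $|X|=2m+1$ in case (i) and $|X|=2m+2$ in case (ii). So $2m$ points $y\in X$ satisfy $(x,y)\in B(x)$. Each of the at most $m$ values in $B(x)$ is taken at most twice on the circle, so these points form $m$ pairs of mirror images in the line $\mathbb{R}x$. Hence the two neighbours of any point of $X$ are equally far from it. Thus $X$ is a regular polygon, and the claim holds.

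\medskip
By the claim, all the sets $B(x)$ consist of zeros of one polynomial of degree $m$, so $X$ has at most $k$ distances. It cannot have fewer, by Theorem \ref{fisher}, since $N_d(k)$ and $N'_d(k)$ increase strictly with $k$.
\end{proof}

\section{Distance sets and weighted spherical designs}\label{design}
We turn to Theorem \ref{main}, keeping the notation of Section \ref{local}. We write $\int f$ for the integral of $f$ with respect to the rotation invariant probability measure on $S^{d-1}$.

\begin{defn}[Weighted spherical designs]
A finite set $X\subset S^{d-1}$ together with a function $w:X\to\mathbb{R}_{>0}$ is a {\it weighted spherical $t$-design} if
$$
\int f=\sum_{x\in X}w(x)f(x)\qquad(f\in P_t).
$$
It is {\it tight} if $t=2k$ and $|X|=N_d(k)$, or if $t=2k-1$ and $|X|=N'_d(k)$.
\end{defn}

Antipodality is not part of this definition, so the converse in case (ii) needs one more lemma.

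\begin{lem}[M\"oller \cite{Moller}]\label{antipodal}
If $(X,w)$ is a tight weighted spherical $(2k-1)$-design, then $X$ is antipodal.
\end{lem}

\begin{proof}
Put $m=k-1$ and $n=\dim\Hom_m$, so that $|X|=2n$. Let $E_l\subset\mathbb{R}^X$ consist of the restrictions of $\Hom_l$ to $X$. If $f\in\Hom_m$ vanishes on $X$, then $\int f^2=0$; hence $\dim E_m=n$. Odd functions have integral zero, so $E_{m+1}$ is orthogonal to $E_m$ for the inner product $\sum_{x}w(x)f(x)g(x)$. Hence $\dim E_{m+1}\leq n$.

Take a linear form $a$ with no zero on $X$. Comparing dimensions gives $E_{m+1}=aE_m$. Multiplying by monomials, we get $E_{l+1}=aE_l$, and so $\dim E_l=n$, for all $l\geq m$. Suppose that $X$ meets exactly $r$ lines through the origin. For large $l$, a product of $l$ linear forms can be chosen to vanish on any $r-1$ of these lines and not on the remaining one. Thus $r\leq\dim E_l=n$. Since $|X|=2n$, each of the lines contains two points of $X$.
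\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
$(\Rightarrow)$ By the claim proved in Section \ref{local}, there is one polynomial $F$ such that $F_x(\xi)=F((x,\xi))$ for all $x\in Y$. Equality (\ref{lagrange}) for $f(\xi)=F((\xi,\eta))$ becomes
$$
F((\xi,\eta))=\sum_{x\in Y}F((x,\xi))\,F((x,\eta)).
$$
Substitute $\xi=\rho y$ and $\eta=\rho z$, where $y,z\in Y$ and $\rho\in O(d)$. This gives
$$
\delta_{y,z}=\sum_{x\in Y}F_y(\rho^{-1}x)\,F_z(\rho^{-1}x).
$$
Averaging over $\rho\in O(d)$, we obtain $\delta_{y,z}=|Y|\int F_yF_z$. By (\ref{lagrange}),
$$
\int fg=\frac1{|Y|}\sum_{x\in Y}f(x)g(x)=\frac1{|X|}\sum_{x\in X}f(x)g(x)\qquad(f,g\in V).
$$
In case (i), the products $fg$ span $P_{2k}$. In case (ii), they span $\Hom_{2k-2}$, which is the even part of $P_{2k-1}$, while odd functions have mean zero both on $X$ and on the sphere. So $X$ with the weight $1/|X|$ is a tight design of the required strength.

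\medskip\noindent
$(\Leftarrow)$ In case (ii), $X$ is antipodal by Lemma \ref{antipodal}. Thus $Y$ is defined in both cases, and $|Y|=\dim V$. If $f\in V$ vanishes on $Y$, then it vanishes on $X$, so $\int f^2=0$ and $f=0$. Hence for each $x\in Y$ there is $L_x\in V$ with $L_x(y)=\delta_{x,y}$ for $y\in Y$. The design property gives
$$
\int L_xf=c_xf(x)\qquad(f\in V),
$$
where $c_x=w(x)$ in case (i) and $c_x=w(x)+w(-x)$ in case (ii). This identity determines $L_x$ within $V$, and $L_x\circ\rho$ also satisfies it whenever $\rho\in O(d)$ fixes $x$. So $L_x$ is invariant under all such $\rho$. For a fixed unit vector $e\perp x$, it follows that
$$
L_x(\xi)=\tfrac12\Bigl(L_x\bigl(sx+\sqrt{1-s^2}\,e\bigr)+L_x\bigl(sx-\sqrt{1-s^2}\,e\bigr)\Bigr),\qquad s=(x,\xi).
$$
The odd powers of the square root cancel, leaving a polynomial in $s$ of degree at most $m$. It equals $1$ at $s=1$ and vanishes on $B(x)$, so $|B(x)|\leq m$. Therefore $X$ is a locally $k$-distance set, and by Theorem \ref{global} it is a $k$-distance set.

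Finally, by $(\Rightarrow)$, both $w$ and the constant weight $1/|X|$ integrate $P_k$ exactly. For $x\in X$, take the product of $(x,\xi)-\alpha$ over the inner products $\alpha$ of $x$ with the other points of $X$. This element of $P_k$ is nonzero on $X$ exactly at $x$, so $w(x)=1/|X|$.
\end{proof}

\end{document}
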